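\documentclass[11pt]{amsart}
\usepackage[unicode]{hyperref}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\def\Hom{{\rm Hom}}
\def\id{{\sf id}}
\def\im{{\sf im}\,}
\def\ker{{\sf ker}\,}
\def\Mod{{\sf Mod}}
\def\repo{{\sf Rep}^{\rm o}}
\def\Aut{{\bf Aut}^\otimes_R}
\def\T{\mathcal T}
\def\E{\mathcal E}

\begin{document}
\title{A direct proof of the duality for Tannakian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duong and Hai proved that a Tannakian lattice over a Dedekind ring is the category of finite projective representations of a flat affine group scheme. We give a short elementary proof. The coordinate ring of the group is a filtered colimit of projective modules, and the equivalence is read off from the rule which tells when an element of such a colimit is zero. The proof uses neither Tannakian duality over a field nor a comonadicity theorem. It works over any commutative ring and does not need the generic fiber of the lattice to be abelian.
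\end{abstract}

\maketitle
\parskip5pt

\section*{Introduction}

Over a field, Saavedra's theorem \cite{SR}, \cite[Thm.~2.11]{DM} identifies an abelian rigid tensor category having a neutral fiber functor with the representation category of an affine group scheme. Over a Dedekind ring $R$, the representations of a flat affine group scheme $G$ in finite projective modules form a category $\repo(G)$ which is rigid, but in general not abelian. Wedhorn \cite{We} studied such categories under the name of Tannakian lattices. Duong and Hai modified his definition and obtained a complete description. Their theorem \cite[Thm.~2.3.2]{DH} makes two assertions about a Tannakian lattice $(\T,\omega)$:
\begin{itemize}
\item[-] the group scheme $G$ of tensor automorphisms of $\omega$ is faithfully flat over $R$;
\item[-] the functor $\omega$ induces an equivalence $\T\simeq\repo(G)$.
\end{itemize}

The proof in \cite{DH} goes through the fraction field $K$. One shows that $\T_K$ is a Tannakian category and applies Saavedra's theorem to it. The coefficient spaces of the objects of $\T$ give an $R$-form of the resulting Hopf algebra. The equivalence is brought down to $R$ by a study of saturation and of special subquotients. Finally, the $R$-form is identified with the coordinate ring of $G$ by means of the reconstruction theorem for flat coalgebras.

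A second route is offered by Sch\"appi's recognition theorem for additive tensor categories over a commutative ring \cite[\S1.3]{Sch}, which was partly inspired by Szlach\'anyi's work on bialgebroids \cite{Sz}. It asks that the fiber functor be faithful, reflect isomorphisms and have a cofiltered category of elements, and that certain cokernels exist and be preserved. These conditions can be checked for a lattice without using $\T_K$. The difficulty then lies in the recognition theorem itself, whose proof extends the fiber functor to a category of presheaves and rests on Beck's comonadicity theorem.

In this note we show that both assertions can be proved by computing with elements, without enlarging $\T$ and without any earlier duality theorem. Everything comes from one statement (Lemma \ref{key}): if a linear map $u$, from $\omega(X)$ to an \emph{arbitrary} $R$-module, vanishes on the orbit of a vector $x$, then there is a morphism $f:Y\to X$ with
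$$x\in\im\omega(f)\subset\ker u.$$
We apply it twice. Taking for $u$ a quotient map, we find that every finite subrepresentation of $\omega(X)$, saturated or not, comes from $\T$. Taking for $u$ the failure of a linear map to be equivariant, we find that every finite representation is a quotient of some $\omega(X)$. The theorem follows in a few lines.

Several ingredients are known. The filtered colimit over the category of elements, and its use to obtain flatness, are in \cite[\S2.1]{Sz} and \cite{Sch}; these are the works closest to ours. For abelian $\mathbb Q$-linear categories and scalar valued $u$, the vanishing criterion was proved in a different way by H\"ormann \cite[\S\S3--4]{Ho}, who was motivated by work of Huber and W\"ustholz on periods. The computation in Lemma \ref{quot} comes from the usual presentation of a comodule as an equalizer of cofree comodules, which also underlies the theorems of Saavedra and Beck. Deducing fullness from a statement on subobjects by taking graphs is a familiar device, used for instance in categorical logic \cite{MR}. We use duals as in \cite{DH}, to reduce to the unit object and to exchange subobjects with quotients. Our contribution is to allow arbitrary coefficients in the vanishing criterion and to derive the whole duality directly from it.

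Section \ref{Sect1} fixes the conventions. Section \ref{Sect2} contains the construction of $G$ and the complete proof of the duality (Theorem \ref{main}). In Section \ref{Sect3}, on which the proof does not depend, we recover a group scheme from its representations by the same method and comment on the hypotheses.

\section{Preliminaries}\label{Sect1}
Throughout, $R$ is a commutative ring and $R$-algebras are commutative. Tensor products of modules are taken over $R$, and $M^\vee=\Hom_R(M,R)$. A module is called finite if it is finitely generated. Tensor categories are symmetric monoidal and tensor functors are strong symmetric monoidal.

\subsection{Standard facts}

\subsubsection{Representations}\label{reps}
Let $G={\sf Spec}\,L$ be an affine group scheme over $R$, with coproduct $\Delta$ and counit $\varepsilon$. A representation of $G$ in an $R$-module $M$ amounts to an $L$-comodule structure, that is, to a linear map $\rho_M:M\to M\otimes L$ with
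$$(\rho_M\otimes\id)\rho_M=(\id\otimes\Delta)\rho_M,\qquad(\id\otimes\varepsilon)\rho_M=\id.$$
The map $\rho_M$ is given by the action of the point $\id_L\in G(L)$, see \cite[I.2.8]{Ja}. No flatness is needed for this. The representations in finite projective modules form a rigid tensor category $\repo(G)$, in which the dual of $M$ is $M^\vee$ with the contragredient action.

\subsubsection{Duals}\label{duals}
A tensor functor takes duals to duals. Hence it is compatible with the bijections $\Hom(X,Y)\cong\Hom(I,Y\otimes X^\vee)$, where $I$ is the unit object. The $R$-modules having a dual are the finite projective ones. A morphism $g$ of tensor functors between rigid tensor categories is invertible, the inverse of $g_X$ being the transpose of $g_{X^\vee}$ \cite[Prop.~1.13]{DM}.

\subsubsection{Filtered colimits}\label{colim}
In a filtered colimit of modules, every element comes from one of the terms, and an element of a term has image zero if and only if some transition map kills it. Tensor products commute with colimits, and a filtered colimit of flat modules is flat.

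\subsection{Tannakian lattices}

\subsubsection{The hypotheses}\label{hyp}
Let $\T$ be an essentially small, $R$-linear, additive, rigid tensor category in which every morphism has a kernel and an image. Here the image of a morphism is the initial one among its factorizations through a monomorphism. An object is \emph{trivial} if it admits a monomorphism to some $I^n$. Let $\omega:\T\to\Mod(R)$ be an $R$-linear tensor functor such that
\begin{itemize}
\item[T1)] $\omega$ is faithful and preserves kernels and images;
\item[T2)] $\omega$ is fully faithful on the full subcategory of trivial objects.
\end{itemize}
Thus, if $i:Z\to X$ is the image of $f:Y\to X$, then $\omega(i)$ is injective and has the same image as $\omega(f)$. The modules $\omega(X)$ are finite projective by \ref{duals}. We identify $\omega(I)$ with $R$ and $\omega(X\otimes Y)$ with $\omega(X)\otimes\omega(Y)$.

\begin{definition}[{\cite[Def.~2.2.2]{DH}}]\label{lattice}
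Let $R$ be a Dedekind ring with fraction field $K$. A pair $(\T,\omega)$ as in \ref{hyp} is a (neutral) \emph{Tannakian lattice} if, in addition, ${\rm End}(I)=R$ and the category $\T_K$, obtained by tensoring the hom-modules with $K$, is abelian.
\end{definition}

\section{The duality theorem}\label{Sect2}
In this section $(\T,\omega)$ is only assumed to satisfy \ref{hyp}.

\subsection{The group scheme}

\subsubsection{}\label{defL}
Let $\E$ be the category of pairs $(X,x)$ with $X\in\T$ and $x\in\omega(X)$. A morphism $(Y,y)\to(X,x)$ is a morphism $f:Y\to X$ with $\omega(f)y=x$. This category is cofiltered. Indeed, it is not empty, and $(X\oplus X',(x,x'))$ maps to both $(X,x)$ and $(X',x')$. If $f,f':(Y,y)\to(X,x)$ are two morphisms, then $y$ lies in $\ker\omega(f-f')=\omega(\ker(f-f'))$, so they are equalized by $(\ker(f-f'),y)\to(Y,y)$.

Consequently
$$L:=\varinjlim_{(X,x)\in\E^{\rm op}}\omega(X)^\vee$$
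is a filtered colimit of projective modules. In particular, \emph{$L$ is flat}.

\subsubsection{}\label{univ}
Write $[\varphi,x]$ for the image in $L$ of $\varphi\in\omega(X)^\vee$, placed at the index $(X,x)$. By definition, $L$ is generated by these symbols, subject to linearity in $\varphi$ and to the relations
\begin{equation}\label{rel}
[\varphi\circ\omega(f),y]=[\varphi,\omega(f)y],\qquad f:Y\to X,\quad y\in\omega(Y).
\end{equation}
The symbols are also linear in $x$. For if $p,p':X\oplus X\to X$ are the projections, $z=(x,x')$ and $a\in R$, then
$$[\varphi,ax+x']=[\varphi\circ\omega(ap+p'),z]
=a[\varphi\circ\omega(p),z]+[\varphi\circ\omega(p'),z]=a[\varphi,x]+[\varphi,x'].$$
So a linear map $g:L\to N$ is the same as a family of bilinear maps $\omega(X)^\vee\times\omega(X)\to N$ compatible with \eqref{rel}. As $\omega(X)$ is finite projective, this is the same as a natural family of linear maps $g_X:\omega(X)\to\omega(X)\otimes N$, the correspondence being
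\begin{equation}\label{corr}
(\varphi\otimes\id)g_X(x)=g([\varphi,x]).
\end{equation}
We denote by $\rho_X:\omega(X)\to\omega(X)\otimes L$ the family corresponding to $\id_L$.

\subsubsection{}\label{group}
The passage from $L$ to the group is the usual one. Put
$$[\varphi,x]\cdot[\psi,y]:=[\varphi\otimes\psi,x\otimes y].$$
This respects \eqref{rel} in each factor (use $f\otimes\id$ and $\id\otimes f$), so it defines a bilinear product on $L$. Relation \eqref{rel}, applied to the constraints of $\T$, shows that the product is associative and commutative, with unit $[\id_R,1]$.

Let $S$ be an $R$-algebra and $g:L\to S$ a linear map. Regard $g_X$ as an $S$-linear endomorphism of $\omega(X)\otimes S$. By \eqref{corr}, $g$ is an algebra homomorphism if and only if $g_I=\id$ and $g_{X\otimes Y}=g_X\otimes g_Y$ for all $X,Y$. In that case the $g_X$ are invertible by \ref{duals}. Hence ${\sf Spec}\,L$ represents the group functor
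$$G=\Aut(\omega):\ S\longmapsto{\rm Aut}^\otimes_S(\omega\otimes S).$$
The tautological action of $G$ on $\omega(X)$ has coaction $\rho_X$, by \ref{reps}. It lifts $\omega$ to a tensor functor $\T\to\repo(G)$, which we still denote by $\omega$.

\subsection{Matrix coefficients}
For an $R$-module $N$, a linear map $u:\omega(X)\to N$ and $x\in\omega(X)$, put
$$[u,x]:=(u\otimes\id)\rho_X(x)\in N\otimes L.$$
This is the $N$-valued function $g\mapsto u(gx)$ on $G$. For $N=R$ it is the symbol of \ref{univ}.

\begin{lemma}\label{key}
Let $N$ be any $R$-module.
\begin{itemize}
\item[(i)] Every element of $N\otimes L$ has the form $[u,x]$.
\item[(ii)] If $[u,x]=0$, there is a morphism $f:Y\to X$ with $x\in\im\omega(f)\subset\ker u$.
\end{itemize}
\end{lemma}
\begin{proof}
Since the modules $\omega(X)$ are finite projective,
$$N\otimes L=\varinjlim_{(X,x)}N\otimes\omega(X)^\vee=\varinjlim_{(X,x)}\Hom_R(\omega(X),N).$$
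The canonical map from the term of index $(X,x)$ is $u\mapsto[u,x]$, as one sees on the elements $u=n\otimes\varphi$. Now \ref{colim} gives (i). It also shows that if $[u,x]=0$, then $u\circ\omega(f)=0$ for some $f:(Y,y)\to(X,x)$, which is (ii).
\end{proof}

\begin{lemma}\label{sub}
Let $j:M\to\omega(X)$ be an injective map of $L$-comodules, with $M$ finite over $R$. Then there are a morphism $i:Z\to X$ and an isomorphism of comodules $\theta:\omega(Z)\to M$ such that $\omega(i)=j\theta$.
\end{lemma}
\begin{proof}
Let $q:\omega(X)\to\omega(X)/j(M)$ be the quotient map. For $m\in M$ we have
$$[q,j(m)]=(qj\otimes\id)\rho_M(m)=0.$$
By Lemma \ref{key}(ii) there is $f_m:Y_m\to X$ with $j(m)\in\im\omega(f_m)\subset j(M)$. Letting $m$ run through a finite set of generators of $M$, we obtain $f:\bigoplus Y_m\to X$ with $\im\omega(f)=j(M)$. Let $i:Z\to X$ be the image of $f$. By T1), $\omega(i)=j\theta$ for a linear bijection $\theta$. It is a comodule map because $j$ and $j\theta$ are comodule maps and $j\otimes\id_L$ is injective, $L$ being flat.
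\end{proof}

\begin{lemma}\label{quot}
Every $L$-comodule $M$ which is finite over $R$ is a quotient of a comodule of the form $\omega(Y)$.
\end{lemma}
\begin{proof}
By taking finite direct sums, it is enough to find, for each $m\in M$, a comodule map $\omega(Y)\to M$ whose image contains $m$. By Lemma \ref{key}(i), $\rho_M(m)=[u,x]$ for some linear map $u:\omega(X)\to M$ and some $x\in\omega(X)$. Applying $\id\otimes\varepsilon$ gives $m=u(x)$. The failure of $u$ to be a comodule map is
$$d:=\rho_Mu-(u\otimes\id)\rho_X:\ \omega(X)\to M\otimes L.$$
The coassociativity of $\rho_X$, and then that of $\rho_M$, give
$$[d,x]=(\rho_M\otimes\id-\id\otimes\Delta)[u,x]=(\rho_M\otimes\id-\id\otimes\Delta)\rho_M(m)=0.$$
By Lemma \ref{key}(ii), applied with $N=M\otimes L$, there is $f:Y\to X$ with $x\in\im\omega(f)$ and $d\circ\omega(f)=0$. The image of $v:=u\circ\omega(f)$ contains $m$, and
$$\rho_Mv=(u\otimes\id)\rho_X\,\omega(f)=(v\otimes\id)\rho_Y.$$
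Thus $v$ is the required map.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{main}
Let $(\T,\omega)$ be a Tannakian lattice over a Dedekind ring $R$ or, more generally, a pair as in \ref{hyp} over any commutative ring $R$. Then $G=\Aut(\omega)$ is an affine group scheme, faithfully flat over $R$, and $\omega:\T\to\repo(G)$ is an equivalence of tensor categories.
\end{theorem}
\begin{proof}
\emph{Faithful flatness}: We have $G={\sf Spec}\,L$ by \ref{group}. The module $L$ is flat by \ref{defL}, and the counit exhibits $R$ as a direct summand of it.

\emph{Full faithfulness}: The functor is faithful by T1). For fullness it suffices, by \ref{duals}, to lift a comodule map $\alpha:\omega(I)\to\omega(Y)$. Apply Lemma \ref{sub} to its graph
$$(\id,\alpha):\omega(I)\to\omega(I\oplus Y).$$
We get morphisms $p:Z\to I$ and $h:Z\to Y$ such that $\omega(p)$ is bijective and $\omega(h)=\alpha\circ\omega(p)$. Since $\omega$ is faithful, $p$ is a monomorphism, so $Z$ is trivial. By T2), $\omega(p)^{-1}=\omega(s)$ for some $s:I\to Z$. Hence $\alpha=\omega(hs)$.

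\emph{Essential surjectivity}: Let $M\in\repo(G)$. Lemma \ref{quot} provides a surjective comodule map $\omega(Y)\to M^\vee$. Its transpose is an injective comodule map $M\to\omega(Y)^\vee\cong\omega(Y^\vee)$. By Lemma \ref{sub}, $M$ is isomorphic to some $\omega(Z)$.
\end{proof}

\section{Complements}\label{Sect3}

\subsection{Reconstruction}
The other half of the duality, which goes back to Saavedra \cite{SR}, is also visible on the symbols $[\varphi,x]$.

\begin{proposition}
Let $H$ be a flat affine group scheme over a Dedekind ring $R$. Then $\repo(H)$, with the forgetful functor $\omega$, satisfies \ref{hyp}, and the natural map $H\to\Aut(\omega)$ is an isomorphism.
\end{proposition}
\begin{proof}
As $R[H]$ is flat, kernels and images of comodule maps are comodules, and $H$ acts trivially on any subcomodule of $I^n$. Moreover, submodules of finite projective $R$-modules are finite projective. This gives \ref{hyp}.

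For $V\in\repo(H)$ with coaction $\delta$, and $\varphi\in V^\vee$, let $c_\varphi:=(\varphi\otimes\id)\delta:V\to R[H]$. This is a comodule map and $\varepsilon c_\varphi=\varphi$. We have to show that the map $c:L\to R[H]$, $[\varphi,x]\mapsto c_\varphi(x)$, is bijective.

Every element of $L$ is a single symbol $[\varphi,x]$. If $c_\varphi(x)=0$, then $W:=\ker c_\varphi$ is an object of $\repo(H)$ which contains $x$ and on which $\varphi$ vanishes. So $[\varphi,x]=[\varphi|_W,x]=0$, and $c$ is injective. By \cite[\S1.5]{Se}, a comodule over a flat coalgebra over a Noetherian ring is the union of its finite subcomodules. Thus any $a\in R[H]$ lies in a finite subcomodule $V$, which is torsion free and hence projective. Then $a=c([\varepsilon|_V,a])$.
\end{proof}

\subsection{On the hypotheses}

\subsubsection{The generic fiber}
For a flat affine group scheme $G$ over a Dedekind ring, $\repo(G)_K$ is equivalent to the category of finite dimensional representations of $G_K$ \cite[6.4]{We}. Theorem \ref{main} therefore shows that the two additional conditions in Definition \ref{lattice} follow from \ref{hyp}.

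\subsubsection{The base ring}
Under \ref{hyp}, a finite ideal of $R$ is the image of $\omega(f)$ for some $f:I^n\to I$, so it is projective. Thus the rings to which Theorem \ref{main} actually applies are the semihereditary ones. They include all valuation rings and Pr\"ufer domains.

\subsubsection{The case of a field}
Let $R$ be a field, $\T$ an $R$-linear abelian rigid tensor category and $\omega$ an exact faithful $R$-linear tensor functor. Then T1) is clear. For $J\subset I^n$, choose a matrix $b:I^r\to I^n$ whose columns form a basis of $\omega(J)$. The composite $I^r\to I^n/J$ is killed by $\omega$, so $b$ factors through $J$. The kernel and cokernel of $I^r\to J$ are killed by $\omega$ as well, so $J\cong I^r$, and T2) follows. Hence Section \ref{Sect2} also proves Saavedra's theorem, which was the starting point of the proof in \cite{DH}.

\end{document}
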